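\documentclass[aip,cha,preprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Connecting orbits and non-integrability of the ABC flow
beyond the perturbative regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Arnold--Beltrami--Childress (ABC) flow with coefficients
$a,b,c$ has a nonconstant meromorphic first integral on the complex torus if
and only if $abc=0$. We also study the real problem for $abc\ne0$, with no
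smallness assumption. If the flow has a stagnation point, then it has no
nonconstant real-analytic first integral. This includes H\'enon's case
$(\sqrt3,\sqrt2,1)$. If it has no stagnation point, then it has a hyperbolic
periodic orbit. This orbit has a transverse homoclinic orbit for all
parameters outside an analytic set of measure zero, and the exceptional set
does not meet a conical neighborhood of the coordinate axes. Hence the ABC
flow has no nonconstant real-analytic first integral for an open dense set of
parameters of full measure, and every ABC flow near an axis with $abc\neq0$
has positive topological entropy.
\end{abstract}
\maketitle

\noindent\textbf{The ABC flow is integrable when one of its coefficients
vanishes, and it is expected to be non-integrable otherwise. Earlier proofs
need either a small coefficient or two equal ones. We remove this restriction
for all parameters in the complex setting and for almost all parameters in the
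real setting. The real results rest on orbits that join the symmetry lines of
the flow to a stagnation point or to a periodic orbit. These orbits are found
from sign conditions that hold over the whole parameter range.}

\section{Introduction}

The ABC flow~\cite{Arnold,Henon,Dombre} is the vector field $v=(v_1,v_2,v_3)$
on $\TT^3=(\RR/2\pi\ZZ)^3$ defined by
\begin{equation}\label{eq:abc}
\begin{cases}
\dot x=a\sin z+c\cos y,\\
\dot y=b\sin x+a\cos z,\\
\dot z=c\sin y+b\cos x,
\end{cases}
\qquad a,b,c\in\RR .
\end{equation}
It is a steady solution of the Euler equations, and it extends holomorphically
to $\TT^3_\CC=(\CC/2\pi\ZZ)^3$. If $abc=0$, it has a nonconstant trigonometric
first integral, for instance $v_2$ when $c=0$ and $v\not\equiv0$. The numerical
work of H\'enon~\cite{Henon} for $(a,b,c)=(\sqrt3,\sqrt2,1)$, and the numerical
and Painlev\'e analysis of Dombre et al.~\cite{Dombre}, suggest that there are
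no other integrable cases.

The rigorous results known to us are of two kinds. The first kind is
perturbative. Ziglin~\cite{Z88} excluded real meromorphic first integrals for
$a=1$, fixed $0<b<1$ and sufficiently small $c>0$. Melnikov criteria for chaos
with one small coefficient were given in Refs.~\onlinecite{ZKLH,HZD}, and
Llibre and Valls~\cite{LV} obtained conditions concerning $C^1$ first
integrals. The second kind uses an invariant straight line that exists when
$a^2=b^2$. Ziglin~\cite{Z96,Z98,Z03} studied the monodromy along this line,
including the case $a=b=c$. Maciejewski and Przybylska~\cite{MP} proved that
for $a^2=b^2$ and $abc\ne0$ there is no meromorphic first integral on
$\TT^3_\CC$, and no real one if also $c^2\le2a^2$.

Recently Szumi\'nski and Llibre~\cite{SL} considered the regime
$b=\eps^2b_1$, $c=\eps^2c_1$ near the $a$-axis. For small $\eps$ they
constructed an elliptic and a hyperbolic periodic orbit by averaging, and
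proved that no $C^1$ first integral is regular along either of them. As they
point out, this conclusion also holds in the integrable case $c_1=0$. It
therefore leaves open whether a first integral exists. The results with one
small coefficient do not decide this either, because their threshold for $c$
depends on $b$, and the splitting of separatrices is exponentially small as
$b\to0$.

The contribution of this paper is Theorem~\ref{thm:main}, which has three
parts. First, there is no nonconstant meromorphic first integral on
$\TT^3_\CC$ whenever $abc\ne0$. Second, there is no nonconstant real-analytic
first integral whenever $abc\neq0$ and the flow has a stagnation point. Third,
in the absence of stagnation points the hyperbolic orbit of
Ref.~\onlinecite{SL} continues to all parameters with $a\ge b\ge c>0$, and it
has a transverse homoclinic orbit outside an analytic set of measure zero. This
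set avoids a neighborhood of the axes. In particular, in the regime of
Ref.~\onlinecite{SL} the flow is analytically integrable exactly when
$b_1c_1=0$. We do not prove that the exceptional set is empty.

Several of our tools come from earlier work. The shooting arguments are of
Wa\.zewski type. Shooting between symmetry lines was used for $a=b=c$ by Xin,
Yu and Zlato\v s~\cite{XYZ}. The passage from a contact of finite order to a
transverse intersection follows an idea of Conley, developed by Churchill and
Rod~\cite{CR}. Near the axes we examine the separatrix close to its complex
singularity, as in Refs.~\onlinecite{KS,GL,BFGS}. The use of branching of
solutions against first integrals is due to Ziglin~\cite{Z82}, and logarithmic
branching in~\eqref{eq:abc} was observed formally in Ref.~\onlinecite{Dombre}.
No numerical computation is used.

\section{The ABC flow and its symmetries}\label{sec:abc}

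Assume $abc\ne0$. Translating one variable by $\pi$ changes the sign of one
coefficient. Cyclic permutations of the variables permute the coefficients
cyclically, and
\begin{equation}\label{eq:swap}
(x,y,z)\mapsto(-\tfrac\pi2-y,-\tfrac\pi2-x,-\tfrac\pi2-z)
\end{equation}
interchanges $b$ and $c$. We may therefore suppose that $a\ge b\ge c>0$.

The involutions
\[
\sigma_1=(x,\pi-y,-z),\quad \sigma_2=(-x,y,\pi-z),\quad
\sigma_3=(\pi-x,-y,z)
\]
map orbits to orbits and reverse time~\cite{Dombre}. They generate an abelian
group $\mathcal G$ of order eight. The fixed set of $\sigma_j$ consists of
circles parallel to the $j$th axis, on which $v_j=0$. We call them
\emph{symmetry lines}.

At a stagnation point one has $2c^2\sin^2y=b^2+c^2-a^2$, together with the two
cyclic analogues. So there are finitely many stagnation points, and none if
$a^2>b^2+c^2$. For $a^2\le b^2+c^2$ one is exhibited in Sec.~\ref{sec:stag}.

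Let $\alpha=v_1dx+v_2dy+v_3dz$. Since $\operatorname{curl}v=v$,
\begin{equation}\label{eq:alpha}
d\alpha=\iota_v(dx\wedge dy\wedge dz),\qquad \alpha(v)=|v|^2 .
\end{equation}
Thus $\alpha$ is closed on every invariant surface, and $d\alpha$ is an
invariant area form on every transverse section. Finally, along any real or
complex solution,
\begin{equation}\label{eq:dh}
dv_2=c\,(\cos y\,dz-\sin y\,dx).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic periodic orbits}

We use two classical results; see Ref.~\onlinecite{M73}, Chap.~III, and
Ref.~\onlinecite{M56}.

\begin{theorem}[Birkhoff--Smale, Moser]\label{thm:classical}
\textup{(i)} Suppose that a hyperbolic periodic orbit of an analytic flow on a
closed connected three-manifold has a transverse homoclinic orbit. Then the
flow has a horseshoe, has positive topological entropy, and has no nonconstant
real-analytic first integral.

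\textup{(ii)} Near a hyperbolic fixed point with positive multipliers, an
analytic area-preserving planar map takes, in suitable analytic coordinates,
the form $(u,s)\mapsto(ue^{\lambda(us)},se^{-\lambda(us)})$, where $\lambda$
is analytic and $\lambda(0)>0$.
\end{theorem}

\subsection{A non-integrability criterion at a stagnation point}

Let $q_*$ be a stagnation point of~\eqref{eq:abc} with eigenvalues
\begin{equation}\label{eq:spec}
\lambda_s<\lambda_w\le0<\lambda_u .
\end{equation}
For each finite $N$ there is a local center-stable surface $M$ of class $C^N$,
which eventually contains every orbit converging to $q_*$. On $M$ the point
$q_*$ is a node or an isolated semi-hyperbolic point. The local theory of such
points (Ref.~\onlinecite{DLA}, Chap.~2) gives the following. Along a
nonconstant orbit converging to $q_*$, the vector $v/|v|$ tends to an
eigenvector of $\lambda_s$ or $\lambda_w$, the \emph{direction of arrival}. If
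some orbit arrives in a direction $e$ belonging to $\lambda_w$, then the orbits
that do so fill, near $q_*$, one side of the strong stable curve in $M$. They
form an immersed invariant surface $W_e$.

\begin{theorem}\label{thm:crit}
Suppose that $W_e$ contains two different orbits, each passing through a fixed
point of some $\sigma_j$ at which $W_e$ and $\sigma_jW_e$ are transverse. Then
system~\eqref{eq:abc} has no nonconstant real-analytic first integral on
$\TT^3$.
\end{theorem}

\begin{proof}
If $H$ is such an integral, then
\begin{equation}\label{eq:G}
G=\prod_{g\in\mathcal G}\bigl(H\circ g-H(q_*)\bigr)
\end{equation}
is a $\mathcal G$-invariant analytic first integral. It is not identically zero,
and it vanishes on $W_e$. Its order of vanishing is finite and constant along
orbits. Let $m\ge1$ be the minimum of this order on $W_e$, attained on an orbit
$\gamma$.

By symmetry the order is also at least $m$ on $\sigma_jW_e$. At a transverse
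intersection take coordinates in which the two surfaces are $u_1=0$ and
$u_2=0$. Every partial derivative of $G$ of order less than $m$ in $u_1$, or
less than $m$ in $u_2$, vanishes there. Hence $G$ has order at least $2m$ on
the two given orbits.

Take $N=3m+2$ and $C^N$ coordinates $(u,s,w)$ centered at $q_*$, with axes
tangent to the eigenvectors of $\lambda_u,\lambda_s,\lambda_w$ and with
$M=\{u=0\}$. Put $f(s,w)=\partial_u^mG(0,s,w)/m!$. Along $W_e$ we have
$G=fu^m+O(u^{m+1})$, and $f\ne0$ on $\gamma$. Also
$\dot u=\nu(s,w)u+O(u^2)$ with $\nu(0,0)=\lambda_u$. From $\dot G=0$ we get
$\dot f=-m\nu f$, so
\begin{equation}\label{eq:lower}
|f(\gamma(t))|=e^{(-m\lambda_u+o(1))t},\qquad t\to\infty .
\end{equation}

Near $q_*$ the two given orbits are disjoint graphs $s=s_i(w)$ over the same
half-axis, with $s_i'\to0$ as $w\to0$. The function $f(\cdot,w)$ has a zero of
multiplicity at least $m$ at each $s_i(w)$. As $f$ is $C^{2m}$ near the origin,
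the remainder formula for Hermite interpolation gives
\[
|f(s,w)|\le C\,|s-s_1(w)|^m|s-s_2(w)|^m .
\]
Write the field on $M$ as $\dot s=F_1$, $\dot w=F_2$, and let
$\delta_i=s-s_i(w)$. Then $\dot\delta_i=F_1-s_i'F_2$ vanishes at $\delta_i=0$,
and its $s$-derivative tends to $\lambda_s$ at $q_*$. Thus
$\dot\delta_i=(\lambda_s+o(1))\delta_i$ along $\gamma$, and
$|f(\gamma(t))|\le e^{(2m\lambda_s+o(1))t}$. Comparison with~\eqref{eq:lower}
gives $\lambda_u\ge2|\lambda_s|$. But $v$ is divergence-free, so
$\lambda_u=|\lambda_s|+|\lambda_w|<2|\lambda_s|$.
\end{proof}

\section{Heteroclinic solutions between stagnation points}\label{sec:stag}

Let $a^2\le b^2+c^2$. In the variables $(X,Y,Z)=-(x,y,z)$ the vector field is
\begin{equation}\label{eq:V}
V=(a\sin Z-c\cos Y,\ b\sin X-a\cos Z,\ c\sin Y-b\cos X).
\end{equation}
All entries of $DV$ are nonnegative in the cube $K=[0,\pi/2]^3$. Define
$P,Q>0$ and $R\ge0$ by
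\[
a^2=P^2+Q^2,\qquad b^2=Q^2+R^2,\qquad c^2=R^2+P^2 .
\]
The cube contains exactly one stagnation point $q_*$, given by $b\sin X=Q$,
$c\sin Y=R$, $a\sin Z=P$. The matrix
\[
J=DV(q_*)=\begin{pmatrix}0&R&Q\\R&0&P\\Q&P&0\end{pmatrix}
\]
has trace zero and determinant $2PQR\ge0$. So it has one positive eigenvalue
$\lambda_u$, with a positive eigenvector $e_u$, and two nonpositive
eigenvalues. The edges
\[
E_1=\{Y=\tfrac\pi2,Z=0\},\quad E_2=\{Z=\tfrac\pi2,X=0\},\quad
E_3=\{X=\tfrac\pi2,Y=0\}
\]
of $K$ are fixed by $\sigma_1,\sigma_2,\sigma_3$, respectively.

\subsection{Existence theorem}

\begin{theorem}\label{thm:het}
Let $a\ge b\ge c>0$ and $a^2\le b^2+c^2$.

\textup{(i)} Each of $E_1,E_2$, and also $E_3$ if $R>0$, contains a point whose
orbit lies in the interior of $K$ for $t>0$ and converges to $q_*$.

\textup{(ii)} At any such point of $E_j$, the center-stable surface of $q_*$,
continued along the orbit, is transverse to its image under $\sigma_j$.

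\textup{(iii)} If $a>b$, then~\eqref{eq:spec} holds, and two of these orbits
have the same direction of arrival, which belongs to $\lambda_w$.
\end{theorem}

\subsection{Proof of the existence theorem}

In the proof of (i) we use only that $a^2,b^2,c^2$ satisfy the three weak
triangle inequalities, so the permutation symmetries are available.
Differentiation of~\eqref{eq:V} gives
\begin{equation}\label{eq:Vdot}
\begin{aligned}
\dot V_1&=b(c\sin X\sin Y-a\cos X\cos Z),\\
\dot V_2&=c(a\sin Y\sin Z-b\cos Y\cos X),\\
\dot V_3&=a(b\sin Z\sin X-c\cos Z\cos Y).
\end{aligned}
\end{equation}

\subsubsection{Exit from the cube}

Call a face of $K$ \emph{lower} if its coordinate is $0$ and \emph{upper} if it
is $\pi/2$. Let an orbit coming from the interior first reach $\partial K$ at
$q$.

The point $q$ cannot lie on both a lower and an upper face. Up to cyclic
symmetry there are two cases. Arrival at $X=0$, $Y=\pi/2$ requires
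$a\sin Z\le0$ and $a\cos Z\le0$, which is impossible. Arrival at $X=\pi/2$,
$Y=0$ requires $a\sin Z\ge c$ and $a\cos Z\ge b$. Since $a^2\le b^2+c^2$, both
are equalities, and $q$ would be a stagnation point.

Moreover, the orbit is transverse to each face containing $q$. Indeed, suppose
$V_1(q)=0$. On $X=0$ we have $\dot V_1=-ab\cos Z<0$, and on $X=\pi/2$ we have
$\dot V_1=bc\sin Y>0$. In both cases the orbit was outside $K$ just before
reaching $q$. It follows that leaving through a lower face and leaving through
an upper face are disjoint open conditions.

\subsubsection{Shooting from an edge}

By cyclic symmetry it suffices to treat $E_3$ when $a^2<b^2+c^2$. The orbit of
$(\pi/2,0,Z)$ enters the interior of $K$ for $Z$ in the nonempty open interval
\[
I=\{Z\in(0,\tfrac\pi2):a\sin Z<c,\ a\cos Z<b\}.
\]
At the left endpoint of $I$ we have $V_1<0$ and $Z<\pi/2$. So nearby orbits meet
no upper face during a fixed short interval of positive times. If $a\le b$, the
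endpoint is $Z=0$, where $V_3=0$ and $\dot V_3=-ac<0$. If $a>b$, then at the
endpoint $V_2=\dot V_2=0$ and $\ddot V_2=bcV_1<0$. In either case the orbit of
the endpoint leaves $K$ at once, and nearby orbits leave through a lower face.

The symmetry~\eqref{eq:swap} preserves $K$ and $E_3$ and interchanges lower and
upper faces. So orbits near the right endpoint of $I$ leave through an upper
face. Since $I$ is connected, some orbit stays in the interior for all $t>0$.

To see that it converges, put
\[
S_1=b^2\sin^2X-Q^2,\quad S_2=c^2\sin^2Y-R^2,\quad S_3=a^2\sin^2Z-P^2
\]
and $\mathcal L=S_1S_2+S_2S_3+S_3S_1$. Since
$S_2+S_3=(a\sin Z+c\cos Y)V_1$,
\[
\dot{\mathcal L}=b^2\sin2X\,(a\sin Z+c\cos Y)V_1^2+\text{cyclic terms}.
\]
This is nonnegative in $K$, and positive at interior points other than $q_*$.
A nonconstant orbit in the $\omega$-limit set would thus lie in $\partial K$,
and by analyticity in one face. By~\eqref{eq:Vdot}, $X\equiv0$ forces
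$Z\equiv\pi/2$, and $X\equiv\pi/2$ forces $Y\equiv0$. In both cases $V\equiv0$.
Hence the $\omega$-limit set is $\{q_*\}$, which proves (i).

\subsubsection{Transversality}

Along an orbit in $K$ the variational equation preserves nonnegative vectors.
If $\omega(t)\ge0$ is a nonzero solution and the orbit converges to $q_*$, then
\[
\tfrac{d}{dt}(e_u\cdot\omega)=(\lambda_u+o(1))\,e_u\cdot\omega .
\]
Vectors tangent to the center-stable surface do not grow exponentially. So its
tangent plane contains no nonzero nonnegative vector, and all three components
of its normal are nonzero. The map $D\sigma_j$ changes the sign of exactly two
components. The two normals are therefore not parallel, which proves (ii).

\subsubsection{Directions of arrival}

Let $a>b\ge c$, so that $R<\min(P,Q)$. The smallest eigenvalue of the symmetric
matrix $J$ satisfies $\lambda_s\le-\max(P,Q)$. A corresponding eigenvector
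satisfies
\[
(\lambda_s^2-R^2)e_1=(\lambda_sQ+RP)e_3,\qquad
(\lambda_s^2-R^2)e_2=(\lambda_sP+RQ)e_3 .
\]
Both coefficients on the right are negative. So $\lambda_s$ is simple,
\eqref{eq:spec} holds, and the eigenvector has signs $\pm(+,+,-)$.

Suppose that an orbit from (i) arrives along this eigenvector. Then
$\omega=\pm V$ has signs $(+,+,-)$ for large $t$. One component vanishes at
$t=0$, so there is a last time $t_0\ge0$ at which a component vanishes. From
$\dot\omega=DV\omega$ and $\omega=\pm V$ one computes
\begin{align*}
\tfrac d{dt}(\omega_2+\omega_3)&=c\cos Y\,(\omega_2+\omega_3)
 +(b\sin X+c\sin Y)\,\omega_1,\\
\tfrac d{dt}(\omega_1+\omega_3)&=a\cos Z\,(\omega_1+\omega_3)
 +(c\sin Y+a\sin Z)\,\omega_2 .
\end{align*}
If one of these sums were nonnegative at $t_0$, it would be positive and
increasing afterwards, whereas $\omega\to0$. So both sums are negative at
$t_0$, and $\omega_3(t_0)<0$.

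If $\omega_1(t_0)=0$, then $a\sin Z=c\cos Y$ and hence $a\cos Z>c\sin Y$. This
gives
\[
\dot\omega_1=c\sin Y\,\omega_2+a\cos Z\,\omega_3
\le a\cos Z\,(\omega_2+\omega_3)<0 .
\]
If $\omega_2(t_0)=0$, then likewise $a\sin Z>b\cos X$ and
$\dot\omega_2\le a\sin Z\,(\omega_1+\omega_3)<0$. Both contradict the signs for
$t>t_0$. Thus all orbits in (i) arrive along an eigenvector of $\lambda_w$.

The orbits from different edges are different, since each is in the interior of
$K$ for $t>0$. If $R>0$, there are three orbits and only two directions. If
$R=0$, then $q_*\in E_3$ and $\ker J$ is spanned by $(c,-b,0)$. Only the
direction $+(c,-b,0)$ is then possible from inside $K$, so the two orbits share
it. This completes the proof of Theorem~\ref{thm:het}.

\section{Periodic and homoclinic solutions without stagnation points}
\label{sec:nostag}

Let $a^2>b^2+c^2$, and rescale time so that $a=1$. The parameters range over
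the convex set
\[
\cP=\{(b,c):0<c\le b,\ b^2+c^2<1\}.
\]
With $\xi=x+\pi/2$, system~\eqref{eq:abc} becomes
\begin{equation}\label{eq:xi}
\dot\xi=\sin z+c\cos y,\quad \dot y=\cos z-b\cos\xi,\quad
\dot z=b\sin\xi+c\sin y .
\end{equation}
In these variables $\sigma_2=(\pi-\xi,y,\pi-z)$, $\sigma_3=(-\xi,-y,z)$, and
$\tau=\sigma_1\sigma_3=(-\xi,y+\pi,-z)$. The solid torus
$B=\{|\xi|\le\pi/2,\ |z|\le\pi/2\}$ is preserved by $\sigma_3$ and $\tau$.

\subsection{Existence theorem}

\begin{theorem}\label{thm:hom}
\textup{(i)} For every $(b,c)\in\cP$ exactly one complete orbit $\Gamma$ lies
in $B$. It is a hyperbolic periodic orbit winding once in the $y$-direction.

\textup{(ii)} Let $\cE\subset\cP$ be the set of parameters for which $\Gamma$
has no transverse homoclinic orbit. There is $\delta>0$ such that $\cE$
contains no point with $b<\delta$.

\textup{(iii)} The set $\cE$ is closed in $\cP$. Locally it is the zero set of a
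real-analytic function that is not identically zero. In particular, it is
nowhere dense and has measure zero.
\end{theorem}

\subsection{Proof of the existence theorem}

We use the identities
\begin{equation}\label{eq:vdot}
\begin{aligned}
\dot v_1&=b(v_2\sin\xi+v_3\cos\xi)=b(\cos z\sin\xi+c\sin y\cos\xi),\\
\dot v_2&=c(v_3\cos y-v_1\sin y),\\
\dot v_3&=bv_1\cos\xi+cv_2\cos y=b\cos\xi\sin z+c\cos y\cos z .
\end{aligned}
\end{equation}
Put $\zeta=\arcsin c<\pi/4$. If $v_1=0$, then
$|\cos z|\ge\sqrt{1-c^2}>b\ge c$. Consequently,
\begin{equation}\label{eq:F1}
v_1=0,\quad \cos z\ge0,\quad \tfrac\pi4\le\xi\le\tfrac\pi2
\quad\Longrightarrow\quad \dot v_1>0 .
\end{equation}

\subsubsection{The periodic orbit}

In this step we allow $c=0$. Let $\cI$ be the union of the complete orbits in
$B$. It is compact and $\tau$-invariant. Suppose first that it is not empty.

Where $\xi$ is maximal on $\cI$ we have $v_1=0$ and $\dot v_1\le0$, so
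$\xi<\pi/4$ by~\eqref{eq:F1}. By symmetry $|\xi|<\pi/4$ on $\cI$. Where $z$ is
maximal we have $v_3=0$, hence $\cos\xi\ge|\cos y|$ and
$0\ge\dot v_3\ge\cos\xi\,(b\sin z-c\cos z)$. Therefore $\cI$ lies in
\[
B_0=\{|\xi|<\pi/4,\ |z|\le\arctan(c/b)\},
\]
where $v_2\ge b/\sqrt{b^2+c^2}-b>0$.

Next, $|v_3|\le v_2$ on $\cI$. Consider a maximal time interval on which
$v_3>v_2$. It is bounded because $z$ is bounded, and $\dot v_1>0$ on it
by~\eqref{eq:vdot}. At its endpoints
\[
\dot v_3-\dot v_2=(b\cos\xi-b\sin\xi+v_3)\,v_1 ,
\]
and the factor in parentheses is positive. So $v_1\ge0$ at the left endpoint
and $v_1\le0$ at the right one, which is impossible. The bound $-v_3\le v_2$
follows by applying $\tau$.

In $B_0$ take $y$ as time, so that $\xi'=f=v_1/v_2$ and $z'=g=v_3/v_2$. Since
$b^2+c^2<1$,
\[
v_2^2\,\partial_zf=1-b\cos\xi\cos z+c\cos y\sin z>0 .
\]
Let $(\xi_1,y,z_1)\in\cI$, and let $f_1,g_1$ be the values of $f,g$ there. Since
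$|g_1|\le1$, we have $\partial_\xi(v_3-g_1v_2)=b(\cos\xi-g_1\sin\xi)>0$ in
$B_0$. Hence, for the same $y$,
\begin{equation}\label{eq:comp}
\begin{aligned}
\operatorname{sgn}(f-f_1)&=\operatorname{sgn}(z-z_1)&&\text{on }\xi=\xi_1,\\
\operatorname{sgn}(g-g_1)&=\operatorname{sgn}(\xi-\xi_1)&&\text{on }z=z_1,
\end{aligned}
\end{equation}
and $\partial_\xi g>0$ on $\cI$.

Two points of $\cI$ with the same $y$ are opposite corners of a coordinate
rectangle, which moves with them. Suppose that it is nondegenerate.
By~\eqref{eq:comp}, the flow crosses all four moving sides inward if
$(\xi_1-\xi_2)(z_1-z_2)>0$, and outward otherwise. The area form
$v_2\,d\xi\,dz$ is invariant, so the area of the rectangle has nonzero
derivative in $y$. This cannot happen for a pair that maximizes the area. So all
the rectangles are degenerate. By~\eqref{eq:comp}, two points that differ in
exactly one coordinate immediately differ in both. Thus $\cI$ has one point for
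each $y$, and it is a periodic orbit $\Gamma$.

The variational equation along $\Gamma$ has positive off-diagonal entries. Its
monodromy matrix therefore has positive entries and determinant one, and
$\Gamma$ is hyperbolic with positive multipliers. The condition
$\cI\ne\emptyset$ is thus open in the parameters. It is closed by compactness,
and it holds for $c=0$, where $\Gamma=\{\xi=z=0\}$. This proves (i).

Put $\Gamma'=\sigma_2\Gamma$. Each of $\Gamma,\Gamma'$ has two stable and two
unstable \emph{branches}, which are immersed annuli. On the section $y=0$ near
$\Gamma$, let $T$ be the return map, and let $\Theta$ be the passage to $y=\pi$
followed by $\tau$. Then $\Theta^2=T$. At the fixed point, $D\Theta$ has
negative entries and positive determinant, so both eigenvalues are negative.
Hence $\tau$ interchanges the two unstable branches of $\Gamma$, and also the
two stable ones.

\subsubsection{A connecting orbit}

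\begin{lemma}\label{lem:hit}
For every $(b,c)\in\cP$, some branch meets a symmetry line. Consequently, an
unstable branch and a stable branch have a common orbit.
\end{lemma}

\begin{proof}
The second assertion follows by reflecting in the line. Suppose that no branch
meets a symmetry line.

\emph{Step 1: exit from $B$.} At a tangency with the open face $\xi=\pi/2$ we
have $\dot v_1=b\cos z>0$. At a tangency with the open face $z=\pi/2$ we have
$\dot v_3=b\cos\xi>0$. Such points cannot be reached from the interior. On the
circle $\xi=\pi/2$, $z=-\pi/2$ we have $v_1<0$, so it cannot be reached either.
On the symmetry line $L=\{\xi=z=\pi/2\}$ we have $v_1>0$. Together with the
images under $\tau$, this shows that an orbit from the interior leaves $B$ as
soon as it meets $\partial B$. The exit point is therefore continuous. It lies
in exactly one of $\partial^+B=B\cap(\{\xi=\pi/2\}\cup\{z=\pi/2\})$ and
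$\tau\partial^+B$.

By (i), every orbit in an unstable branch of $\Gamma$ leaves $B$. One of the two
branches leaves through $\partial^+B$, along a simple closed curve $C$ that
winds once in $y$ and avoids $L$. Orient $C$ and $L$ by this winding.
By~\eqref{eq:alpha}, $\oint_C\alpha=\oint_\Gamma\alpha>0$, while
$\oint_L\alpha=0$. Suppose that $C$ lies in the face $z=\pi/2$. The set
$\{v_3>0\}$ in that face is an annulus adjacent to $L$ and containing $C$.
Stokes' theorem on the region between the curves gives
$\oint_L\alpha-\oint_C\alpha=\iint v_3\,d\xi\,dy>0$, a contradiction. Thus $C$
lies in the part $z<\pi/2$ of the annulus
\[
\Pi=\{\xi=\tfrac\pi2,\ -\tfrac\pi2<z<\tfrac{3\pi}2,\ v_1\ge0\}.
\]
The curve $C'=\sigma_2C$ lies in the part $z>\pi/2$ of $\Pi$, and on a stable
branch of $\Gamma'$.

\emph{Step 2: an orbit starting at $z=\pi/2$, $0\le\xi<\pi/2$ has $v_1>0$ as
long as it stays in $B$.} Otherwise, at the first zero of $v_1$ we have
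$z\le\zeta$, and $\xi<\pi/4$ by~\eqref{eq:F1}. While $z>\zeta$,
\[
-\frac{dz}{d\xi}\le\frac{c\,(1-\sin\xi)\,|\sin y|}{\sin z+c\cos y}
\le\frac{c\,(1-\sin\xi)}{\sqrt{\sin^2z-c^2}} .
\]
Integrating up to the first time at which $z=\zeta$, we find
\[
\frac\pi4(1-c^2)=\int_\zeta^{\pi/2}\!\sqrt{\sin^2z-c^2}\,\sin z\,dz
\le c\int_0^{\pi/4}\!(1-\sin\xi)\,d\xi<\frac c2 .
\]
This is false for $c^2<1/2$, and the claim follows. Applying $\sigma_3$, we see
that an orbit from a point of $B$ with $\xi=0$, $|z|<\pi/2$ can leave through
the face $z=\pi/2$ only with $\xi>0$.

\emph{Step 3: a transverse surface.} In
$U=\{0\le\xi\le\pi/2,\ \pi/2\le z\le3\pi/2\}$ put
\[
u=z-\pi+\zeta,\qquad w=v_1-bu\cos\xi .
\]
Where $u<0$, both $v_1$ and $w$ are positive. Hence $w>0$ implies $v_1>0$ in
$U$. On $\Sigma=U\cap\{w=0\}$ we have $u\ge0$ and $v_1\ge0$, so $r=\pi-z$
satisfies $|r|\le\zeta$. Then $uv_1\le(\zeta-r)(\sin r+\sin\zeta)\le\zeta^2$
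and $v_2\le-\cos\zeta$. Since $\zeta<\pi/4$, it follows from~\eqref{eq:vdot}
that
\[
\dot w=b\sin\xi\,(v_2+uv_1)\le b\sin\xi\,(\zeta^2-\cos\zeta)<0
\quad\text{on }\Sigma\cap\{\xi>0\}.
\]
The intersection $\Sigma\cap\Pi$ is the upper boundary circle of $\Pi$.

\emph{Step 4: shooting.} By uniqueness $\sigma_3\Gamma=\Gamma$, so $\Gamma$
meets the symmetry line $\xi=y=0$ at some height $z_\Gamma$. This line meets
$\Sigma$ at a single height $z_\Sigma\in(\pi-\zeta,\pi+\zeta)$, where $v_1>0$.
For $z_0\in(z_\Gamma,z_\Sigma]$ follow the orbit of $(0,0,z_0)$ until it first
meets $\Pi\cup\Sigma$.

If $z_0<\pi/2$, the orbit leaves $B$, since otherwise it would lie on a stable
branch. The orbit of $(0,0,\pi/2)$ leaves at once through $z=\pi/2$, so by
continuity all these orbits leave through $\partial^+B$. They either meet $\Pi$
there or, by Step~2, enter $U$ with $\xi>0$. From then on, or from the start if
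$z_0\ge\pi/2$, Steps~2 and~3 give $v_1>0$ until the orbit meets
$\Pi\cup\Sigma$.

This takes finite time. Otherwise $\xi$ increases to a limit in $(0,\pi/2]$,
and $v_1\equiv0$ on the $\omega$-limit set. There
$|v_2|\ge\sqrt{1-c^2}-b>0$, so that set contains a point with $y=0$. At this
point $\dot v_1=b\cos z\sin\xi\ne0$, a contradiction.

The orbit meets $\Pi\setminus\Sigma$ with $v_1>0$, and after meeting $\Sigma$ it
has $w<0$ at once. The latter also holds for $z_0=z_\Sigma$, because $\xi$
becomes positive. So the endpoint depends continuously on $z_0$. As
$z_0\downarrow z_\Gamma$, the time spent in $B$ tends to infinity, and the exit
points accumulate on $C$. The endpoints thus form a path in $\Pi\cup\Sigma$ from
$\Pi\cap\{z<\pi/2\}$ to the point $(0,0,z_\Sigma)\notin\Pi$. The path can leave
$\Pi$ only through its upper boundary, so it meets $C'$. Then some $(0,0,z_0)$
lies on a stable branch of $\Gamma'$, contrary to our assumption.
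\end{proof}

\subsubsection{Transversality or coincidence}

\begin{lemma}\label{lem:dich}
If $(b,c)\in\cE$, then an unstable branch and a stable branch with a common
orbit coincide.
\end{lemma}

\begin{proof}
We first show that they coincide near that orbit. If not, by analyticity the
intersection is isolated in a transverse section. After applying
$\sigma_2\sigma_3$ if necessary, the stable branch belongs to $\Gamma$. Use
Theorem~\ref{thm:classical}(ii) for $T$. The unstable branch contains an
analytic arc $A$ in a quadrant, say $u,s>0$, ending on the positive $s$-axis
near the origin.

The involution $\sigma_3$ interchanges the two axes, and $\Theta$ maps each
quadrant to the opposite one. So one of $\sigma_3A$ and $\Theta\sigma_3A$ is an
arc $A'$ in the same quadrant, ending on the positive $u$-axis. The arcs $A$ and
$A'$ lie on the unstable and stable manifolds of the same periodic orbit.

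Put $I=us$. Near the endpoints, $\log s=\phi(I)$ on $A$ and
$\log u=\tilde\phi(I)$ on $A'$, where $\phi,\tilde\phi$ are convergent series in
nonnegative fractional powers of $I$. The intersections of $T^nA$ with $A'$ are
the solutions of
\[
n=N(I):=\frac{\phi(I)+\tilde\phi(I)-\log I}{\lambda(I)} .
\]
As $I\downarrow0$ we have $N\to\infty$ and $IN'\to-1/\lambda(0)$. For large $n$
there is thus a simple solution, that is, a transverse homoclinic orbit of
$\Gamma$ or $\Gamma'$. By symmetry $\Gamma$ has one, contrary to
$(b,c)\in\cE$.

Now choose smooth circles $C^u,C^s$ in the two branches, each meeting every
orbit of its branch once and transversally. The set $O$ of points of $C^u$ on
the stable branch is open, by what we have just shown. The flow maps it
injectively into $C^s$. Over a component of $O$ the connecting orbit segments
form an invariant band, on which $\alpha$ is closed. The integrals of $\alpha$
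over two such segments therefore differ by at most
$\oint_{C^u}|\alpha|+\oint_{C^s}|\alpha|$. Since $\alpha(v)=|v|^2$ has a
positive minimum, the transit times are bounded. So the endpoints of the
component also lie in $O$. Hence $O=C^u$, and the branches coincide.
\end{proof}

Part (ii) is deduced from Lemma~\ref{lem:dich} in Appendix~\ref{app}.

\subsubsection{The exceptional set}

Transverse homoclinic orbits persist, so $\cE$ is closed. Let $\mu_*\in\cE$. By
Lemmas~\ref{lem:hit} and~\ref{lem:dich}, an unstable branch coincides with a
stable one. Take an analytic circle in it that is transverse to the flow, and an
analytic transverse annulus around the circle with coordinates $(\theta,r)$.
For $\mu$ near $\mu_*$ the two branches cut this annulus in closed curves
$r=r^u(\theta,\mu)$ and $r=r^s(\theta,\mu)$, analytic in both arguments.

The integral of $\alpha$ over each curve is $\pm\oint_\Gamma\alpha$, because
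$\Gamma$ and $\Gamma'$ have the same action. The signs agree at $\mu_*$, hence
nearby. Since $d\alpha$ is an area form on the annulus, the curves intersect. If
$\mu\in\cE$, they coincide by Lemma~\ref{lem:dich}. Conversely, if they
coincide, then by symmetry all four unstable branches are stable branches, and
$\mu\in\cE$. Near $\mu_*$, therefore, $\cE$ is the zero set of the analytic
function
\[
\Phi(\mu)=\oint(r^u-r^s)^2\,d\theta .
\]
By the identity theorem the interior of $\cE$ in $\cP$ is closed in $\cP$. It is
not all of $\cP$, by (ii). Since $\cP$ is connected, this interior is empty, and
no such $\Phi$ vanishes identically. This proves (iii).

\section{Non-integrability}\label{sec:nonint}

\begin{theorem}[Main theorem]\label{thm:main}
Let $abc\ne0$, normalized as in Sec.~\ref{sec:abc} so that $a\ge b\ge c>0$.

\textup{(A)} The ABC flow has no nonconstant meromorphic first integral on
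$\TT^3_\CC$.

\textup{(B)} If $a^2\le b^2+c^2$, it has no nonconstant real-analytic first
integral on $\TT^3$.

\textup{(C)} If $a^2>b^2+c^2$ and $(b/a,c/a)$ is outside the analytic set $\cE$
of measure zero of Theorem~\ref{thm:hom}, then the flow has a horseshoe, has
positive topological entropy, and has no nonconstant real-analytic first
integral on $\TT^3$. In particular, this holds whenever $b<\delta a$, where
$\delta>0$ is an absolute constant.
\end{theorem}

Part (C) follows from Theorems~\ref{thm:hom} and~\ref{thm:classical}(i).

\begin{proof}[Proof of \textup{(B)}]
For $a>b$, combine Theorems~\ref{thm:crit} and~\ref{thm:het}. The case $a=b$ is
known~\cite{Z98,Z03,MP}. For completeness we derive it from
Theorem~\ref{thm:het}(ii) by Ziglin's method.

Put $k=c/(\sqrt2a)<1$, $\eta_1=X+Z-\pi/2$ and $\eta_2=Y-\pi/4$. The circle
$\eta=0$ is invariant, and on it $\dot X=a(\cos X-k)$. Its arc
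$0\le X<\arccos k$ is an orbit from $E_2$ as in Theorem~\ref{thm:het}(i). The
normal variational equations are
$\dot\eta_1=a\eta_1\sin X+\sqrt2c\,\eta_2$ and $\dot\eta_2=a\eta_1\cos X$. For
$D=(\cos X-k)\eta_1$ they become
\[
\frac{d^2D}{dX^2}=\frac{2k\cos X}{(\cos X-k)^2}\,D .
\]
For $\im X>0$ the coefficient is a holomorphic function of $e^{iX}$ that
vanishes at $e^{iX}=0$. That point is regular singular with double exponent
zero. So the monodromy $X\mapsto X+2\pi$ is unipotent and is not the identity.

Suppose that a nonconstant analytic first integral exists, and define $G$
by~\eqref{eq:G}. The lowest nonzero homogeneous term of $G$ in $\eta$ is a first
integral of the normal variational equations. Its coefficients are periodic and
holomorphic in a strip around the real $X$-axis. It thus defines a nonzero
homogeneous polynomial on the space of solutions, invariant under the monodromy.
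Now $G$ vanishes on the stable surface of $q_*$ and on its image under
$\sigma_2$, and these are transverse at $X=0$. So the polynomial vanishes on at
least two lines. But a nontrivial unipotent map of $\CC^2$ preserves no finite
set of two or more lines.
\end{proof}

\begin{proof}[Proof of \textup{(A)}]
We construct solutions with two singularities, and show that a first integral
is a function of the limit of $y$ at either one of them.

\emph{Step 1: a family of solutions.} Put $z=is$, $h=v_2$ and $A=a\cosh s-h$.
For $|A|>b$ define $x$ modulo $2\pi$ by $b\sin x=-A$ and
$b\cos x=iA\sqrt{1-b^2/A^2}$. Then $v_3=i\Delta$, where
$\Delta=A\sqrt{1-b^2/A^2}-ic\sin y$. By~\eqref{eq:dh} the orbits satisfy
\begin{equation}\label{eq:cplx}
\frac{dy}{ds}=\frac h\Delta,\qquad
\frac{dh}{ds}=ic\Bigl(\cos y-\sin y\,\frac{a\sinh s-ic\cos y}{\Delta}\Bigr).
\end{equation}
Take $y(0)=\theta$ and $h(0)=-M$, where $M=Ne^p$, $N$ is large, and
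$(\theta,p)\in\Omega=\{|\im\theta|<1,\ |p|<1\}$. These are local coordinates on
the transverse section $z=0$.

For real $s$, $|a\cosh s+M|$ is comparable to $e^{|s|}+N$. Fix a large constant
$C_1$. As long as $|\im y|\le3$ and $|h+M|\le C_1(1+|s|)$, we have for large $N$
\[
\Bigl|\frac{dh}{ds}\Bigr|\le\frac{C_1}2,\qquad
\frac{dy}{ds}=-\frac{M}{a\cosh s+M}+O\Bigl(\frac{1+|s|}{e^{|s|}+N}\Bigr).
\]
The integral of the error over $\RR$ tends to zero as $N\to\infty$. The main
term has imaginary part of constant sign, and
\[
\int_0^\infty\frac{M\,ds}{a\cosh s+M}=\log\frac{2M}a+o(1).
\]
Thus $|\im y|\le2+o(1)$, both assumed bounds persist, and the solution exists
for all real $s$. The limits $y_\pm=y(\pm\infty)$ are holomorphic on $\Omega$,
and
\[
y_\pm=\theta\mp\bigl(p+\log(2N/a)\bigr)+o(1)
\]
uniformly. Fix a large $N$. By Cauchy's estimates, $dy_+\wedge dy_-\not\equiv0$.
By Rouch\'e's theorem, each of $y_\pm$ takes every real value on $\Omega$.

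\emph{Step 2: monodromy at a singularity.} Let $k_+(y)=ic(\cos y-\sin y)$ and
$\tilde h=h-sk_+(y)$. Consider $|\im s|\le7$ and $\re s$ large. In the variables
$(y,\tilde h)$ the right-hand side of~\eqref{eq:cplx} is holomorphic and
$O(|s|^2e^{-\re s})$, uniformly on bounded sets. The same estimate holds along
our solutions, since $h=O(|s|)$. By Gronwall's inequality, they extend to such a
half-strip and have limits $(y_+,h_+)$ there. These limits determine the
solution and are local holomorphic coordinates on $\Omega$.

System~\eqref{eq:cplx} is $2\pi i$-periodic in $s$. The solution
$s\mapsto(y,h)(s+2\pi i)$ lies on the same complex orbit in $\TT^3_\CC$, and its
limits are
\[
(y_+,\ h_++2\pi i\,k_+(y_+)).
\]
Near a point of $\Omega$ with $y_+=\pi/4$, the function $t=2\pi ik_+(y_+)$ is a
coordinate that vanishes at the point. The restriction to the section of a
meromorphic first integral $F$ therefore satisfies
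\[
F(t,h_++t)=F(t,h_+).
\]
Near a generic point of $t=0$, expand $F=\sum_{j\ge j_0}F_j(h_+)t^j$. If $j$ were
the least index with $F_j'\not\equiv0$, then the coefficient of $t^{j+1}$ in
$F(t,h_++t)-F(t,h_+)$ would be $F_j'\not\equiv0$. So $F$ is independent of
$h_+$, and $dF\wedge dy_+\equiv0$ on $\Omega$.

The same argument as $s\to-\infty$, with $k_-(y)=ic(\cos y+\sin y)$ and
$y_-=-\pi/4$, gives $dF\wedge dy_-\equiv0$. Since $dy_+\wedge dy_-\not\equiv0$,
the function $F$ is constant on an open part of the section, and hence on
$\TT^3_\CC$.
\end{proof}

\begin{remark}\upshape
Consider the regime $b=\eps^2b_1$, $c=\eps^2c_1$ of Ref.~\onlinecite{SL}. If
$b_1c_1=0$, the flow is integrable. If $b_1c_1\ne0$, part (C) applies as soon as
$\eps^2\max(|b_1|,|c_1|)<\delta|a|$, whatever the ratio $b_1/c_1$.

The $C^1$ statement for the hyperbolic orbit also extends. By Poincar\'e's
criterion, used in Refs.~\onlinecite{LV,SL}, the gradient of a $C^1$ first
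integral vanishes on every hyperbolic periodic orbit. So it vanishes on $\Gamma$
for all parameters in $\cP$. Outside $\cE$ it vanishes on a whole horseshoe,
where such orbits are dense.
\end{remark}

\section{Conclusions}

On the complex torus the classification is complete: the ABC flow has a
nonconstant meromorphic first integral exactly when $abc=0$. On the real torus,
analytic first integrals are excluded for every flow with $abc\ne0$ that has a
stagnation point or is close to an axis, and for almost every other flow.
H\'enon's parameters satisfy $a^2=b^2+c^2$ and are covered by
Theorem~\ref{thm:main}(B).

Two questions remain. We have not shown that $\cE$ is empty, which would
complete the real-analytic classification. When stagnation points are present,
our argument excludes analytic first integrals but does not produce a horseshoe.

\appendix
\section{Proof of Theorem~\ref{thm:hom}(ii)}\label{app}

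Suppose that there is a sequence in $\cE$ with $b=\eps^2\to0$ and
$0<c\le\eps^2$. We continue the unstable manifold of $\Gamma$ toward its complex
singularity. Coincidence of the branches forces a certain integral to vanish,
and we show that its limit is not zero.

\subsection{A second-order equation}

Take the real variable $y$ as time and let $\xi,z$ be complex. Put
$h=\cos z-b\cos\xi$ and $p=\xi'=(\sin z+c\cos y)/h$. Suppose that $\rho\ge\eps$
is small, $p=O(\rho)$, and $b\cos\xi$ and $b\sin\xi$ are $O(\rho^2)$. The
implicit function theorem determines a small $z$, holomorphic in $(\xi,p)$ and
real for real arguments, with
\begin{equation}\label{eq:zp}
z=p-c\cos y+O(\rho^3),\qquad h=1+O(\rho^2).
\end{equation}
We have $\xi''=(\dot v_1-p\dot v_2)/h^2$ and
$\dot v_2=c(b\sin\xi\cos y-\sin z\sin y)$. By~\eqref{eq:vdot},
system~\eqref{eq:xi} is equivalent to
\begin{equation}\label{eq:second}
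\xi''=\eps^2\sin\xi+\mathcal R(y,\xi,\xi'),\qquad \mathcal R=O(\rho^4),
\end{equation}
where $\mathcal R$ is holomorphic in $(\xi,\xi')$ and real for real arguments.

\subsection{The complex unstable manifold}

Let $\xi_0(s)=4\arctan e^s$, so that $d\xi_0/ds=2\sech s$,
\[
\cos\xi_0=1-2\sech^2s,\qquad e^{i\xi_0}=\frac{\sinh s-i}{\sinh s+i}.
\]
Let $\kappa$ be large and $2\kappa\eps\le1$. For $y\le0$ put $s=s_0+\eps y$,
where
\[
|\re s_0|<\eps,\qquad -\eps<\im s_0<\tfrac\pi2-\kappa\eps .
\]
Set $d=\min(1,|s-i\pi/2|)$, $r=|\re s|$ and $\rho=\eps/d\le1/\kappa$. In this
subsection the constants $C$ are independent of $\eps,c,s_0,\kappa$. We seek a
solution $\xi=\xi_0(s)+\eta(y)$ with $\eta(0)=0$, in the norm
\[
\|\eta\|=\sup_{y\le0}\bigl(|\eta|/\rho+|\eta'|/\rho^2\bigr).
\]
Equation~\eqref{eq:second} becomes
$\eta''-\eps^2\eta\cos\xi_0=\mathcal N(\eta)$, where
\[
\mathcal N(\eta)=\eps^2[\sin(\xi_0+\eta)-\sin\xi_0-\eta\cos\xi_0]+\mathcal R .
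\]
On the unit ball, Taylor's formula and Cauchy's estimates give
\[
|\mathcal N(\eta)|\le C\rho^4,\qquad
|\mathcal N(\eta_1)-\mathcal N(\eta_2)|\le C\rho^4\|\eta_1-\eta_2\| .
\]

The homogeneous equation has the solutions $\phi=\sech s$ and
$\psi=\phi\int_{s_0}^s\cosh^2$, with Wronskian one in $s$. For a right-hand side
$f$, a solution vanishing at $y=0$ is
\[
\mathcal Kf=\eps^{-2}\Bigl(\psi\int_{-\infty}^s\phi f\,ds
+\phi\int_s^{s_0}\psi f\,ds\Bigr),
\]
with horizontal paths of integration. Since $|\cosh s|$ is comparable to $de^r$,
\[
|\phi|+d\,|\phi_s|\le Ce^{-r}/d,\qquad |\psi|+d\,|\psi_s|\le Cd^2e^r .
\]
If $|f|\le\rho^4$, the two integrals are bounded by $C\eps^4d^{-4}e^{-r}$ and
$C\eps^3e^r/\kappa$, respectively. Hence $\|\mathcal Kf\|\le C/\kappa$.

We now fix $\kappa$ so large that $\mathcal K\mathcal N$ is a contraction of the
unit ball. Its fixed point is a locally uniform limit of iterates, so it is
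holomorphic in $s_0$ and real for real $s_0$. From here on, constants may depend
on $\kappa$.

\subsection{A consequence of coincidence}

For real $s_0$ the solution stays in $B$ for all sufficiently negative $y$. So
it lies on an unstable branch of $\Gamma$. In the section $y=0$ we obtain the arc
$s_0\mapsto(\xi_0(s_0),z(0;s_0))$, which meets the symmetry line $\xi=\pi$ at
$s_0=0$. By Lemma~\ref{lem:dich} the arc coincides near that point with its
image under $\sigma_3$. As $\xi_0(-s_0)=2\pi-\xi_0(s_0)$, the function $z(0;s_0)$
is even near $s_0=0$. It is therefore real for imaginary $s_0$.

Take $s_0=i(\pi/2-2\kappa\eps)$. Then $z(0)$ and $\cos\xi(0)$ are real, and so is
$h(0)$.

Let $y\le-L/\eps$, with $L$ large and fixed. There $\xi$ and $\xi'/\eps$ are
small. Subtracting~\eqref{eq:second} from its conjugate shows that
$\chi=\im\xi$ solves a linear equation
$\chi''=\eps^2\beta_1\chi+\eps\beta_2\chi'$, with $\beta_1-1$ and $\beta_2$
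uniformly small. By roughness of exponential dichotomies~\cite{Coppel}, this
bounded solution satisfies
\[
|\chi|+|\chi'|/\eps\le Ce^{\eps y/2}.
\]
Thus $\im z$ and $\im h$ tend to zero as $y\to-\infty$. By~\eqref{eq:zp} and
Cauchy's estimates, also $|\im(z-p)|\le C\eps^3e^{\eps y/2}$ in this range. For
$-L/\eps\le y\le0$ we have $\rho\le C/(1+|y|)$. Hence
\begin{equation}\label{eq:dom}
|\im(z-p)|\le C(1+|y|)^{-3}\qquad\text{for all }y\le0 .
\end{equation}
By~\eqref{eq:dh}, $(h-cz\cos y)'=c\,(z-p)\sin y$. We integrate, take imaginary
parts, and divide by $c\ne0$. This gives
\begin{equation}\label{eq:zero}
\int_{-\infty}^0\im(z-p)\,\sin y\,dy=0 .
\end{equation}

\subsection{The limit}

The functions $z$ and $z'=(b\sin\xi+c\sin y)/h$ are uniformly bounded. Along a
subsequence, $z\to z_\infty$ locally uniformly on $y\le0$. Since $h'=O(c)$ and
$|h-1|\le C\rho^2$, with $\rho\to|y-2i\kappa|^{-1}$, we have $h\to1$. Hence
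$p\to\sin z_\infty$ and $b\cos\xi\to\cos z_\infty-1$. The function $e^{i\xi}$ is
bounded, so $b\sin\xi-ib\cos\xi\to0$. Therefore
\[
z_\infty'=i(\cos z_\infty-1).
\]
The value $z_\infty(0)=1/\kappa+O(\kappa^{-2})$ is real, small and positive. So
$\cot(z_\infty/2)=k+iy$ for some $k>0$. With $\omega=k+iy$,
\[
z_\infty-\sin z_\infty=2\operatorname{arccot}\omega-\frac{2\omega}{1+\omega^2}
=2\int_0^\infty\Bigl(\frac{\sin t}t-\cos t\Bigr)e^{-\omega t}\,dt .
\]
The inversion formula for the sine transform gives
\[
\int_{-\infty}^0\im(z_\infty-\sin z_\infty)\,\sin y\,dy
=-\pi(\sin1-\cos1)\,e^{-k}\ne0 .
\]
By~\eqref{eq:dom} and dominated convergence, this contradicts~\eqref{eq:zero}.
\qed

\end{document}
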